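\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cO}{\mathcal{O}}

\title[Bogomolov's inequality on product type varieties]{A short proof of Bogomolov's inequality on product type varieties, by partial Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~M.~Sun proved that Bogomolov's inequality holds in every characteristic on product type varieties, and on surfaces birational to product type surfaces. We give a short elementary proof of both theorems. On a blow-up of a product of curves of genera $g_1$ and $g_2$, Riemann--Roch shows that a counterexample of least rank $r$ has discriminant at least $-r^2g_1g_2$. Pulling back by the Frobenius of one factor gives another such counterexample, with the same $r,g_1,g_2$ and with $p$ times the discriminant. Hence there is no counterexample. As a complement, we remove Sun's hypothesis on the polarization in higher dimension.
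\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic. The discriminant of a sheaf $E$ is
\[
\Delta(E)=c_1(E)^2-2\rk(E)\ch_2(E).
\]
As usual, semistable sheaves are torsion free.\footnote{This is also the meaning in the theorems of \cite{Sun}. For a torsion sheaf $\Delta=c_1^2$, which is negative for the structure sheaf of the diagonal in $C\times C$ when $g(C)\ge2$.}

A smooth projective variety $X$ is of \emph{product type} if there is a finite separable surjective morphism $f\colon C_1\times\dots\times C_n\to X$, where the $C_i$ are smooth projective curves. A divisor $H$ on $X$ is a \emph{product type ample divisor} if $f^*H=\sum_i p_i^*A_i$, where $p_i$ is the $i$-th projection and $A_i$ is ample on $C_i$. We reprove the two main theorems of \cite{Sun}.

\begin{theorem}[{\cite[Theorem 1.2]{Sun}}]\label{thm:main}
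Let $X$ be a product type variety of dimension $n\ge2$, and let $H$ be a product type ample divisor on $X$. Then $H^{n-2}\Delta(E)\ge0$ for every $\mu_H$-semistable sheaf $E$ on $X$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{Sun}}]\label{thm:surface}
Let $S$ be a smooth projective surface birational to a product type surface, and let $H$ be a numerically nontrivial nef divisor on $S$. Then $\Delta(E)\ge0$ for every $\mu_H$-semistable sheaf $E$ on $S$.
\end{theorem}

\subsection*{Previous work}
In characteristic zero the inequality is due to Bogomolov \cite{Bog}. In characteristic $p$ it fails in general. Langer proved it for strongly semistable sheaves \cite{La04}. Extending a rank two result of Shepherd-Barron, he also proved it on surfaces that are neither of general type nor quasi-elliptic of Kodaira dimension one \cite[Theorem 7.1]{La16}.

To my knowledge, Sun's is the only proof of Theorems \ref{thm:main} and \ref{thm:surface} in the literature. Its core is the inequality for sheaves that are semistable on the general fibre of a trivial family of curves. To obtain it, Sun extends results of Butler and Teixidor to characteristic $p$, and uses them to carry over Schmitt's theorem on the Hilbert stability of semistable bundles. He then proves a higher rank Cornalba--Harris slope inequality by invariant theory, and expands it by Grothendieck--Riemann--Roch. The theorems follow by change of polarization and by Langer's birational invariance result \cite[Proposition 6.5]{La16}. One could shorten this route by quoting Faltings' cohomological criterion for semistability \cite{Fa}, or the positivity of the determinant line bundle on the moduli space of bundles on a curve. That only moves the difficulty into the citation.

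Two other methods give weaker inequalities. Koseki \cite{Ko} proved $\Delta(E)\ge -C_S\rk(E)^2$ on every surface $S$, where $C_S$ is a birational invariant. Liu \cite{Liu} obtained quadratic inequalities on products from the theory of stability conditions. On $C_1\times C_2$, with fibres $F_1$ and $F_2$, his basic inequality has $2(c_1F_1)(c_1F_2)$ in place of the possibly smaller number $c_1^2$.

\subsection*{What is new}
The new argument is in Section \ref{sec:surfaces}. It consists of one application of Riemann--Roch on a surface and one pullback by the Frobenius of a single factor. It replaces all of Sections 2--4 of \cite{Sun}. Since it works directly on blow-ups, it replaces the birational invariance result as well.

The resulting proof of Theorems \ref{thm:main} and \ref{thm:surface} uses only textbook facts. It needs no invariant theory, moduli spaces, theta functions, tensor product theorem or Mehta--Ramanathan theorem. It quotes no earlier form of Bogomolov's inequality, even in characteristic zero.

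The same idea strengthens Theorem \ref{thm:main}. The following is proved in \cite{Sun} only for $n=2$.

\begin{theorem}\label{thm:all}
Theorem \ref{thm:main} holds for every ample divisor $H$ on $X$.
\end{theorem}

This complement does quote known forms of Bogomolov's inequality. It is proved in the last section and is not used elsewhere.

\subsection*{Borrowed ideas}
Lemma \ref{lem:minimal} is the standard change of polarization argument; see \cite[\S4.C]{HL}, \cite[Proposition 6.2]{La16} and \cite[\S3.1]{La21}. We include its proof. The induction on dimension in Section \ref{sec:proofs} is Sun's. Amplifying a negative discriminant by Frobenius goes back to Gieseker \cite{Gi}. Bounding $\Delta(E)$ by Riemann--Roch for $E^*\otimes E$ is classical, and Koseki \cite{Ko} combines it with induction on the rank over a birational class.

\section{Notation and standard facts}\label{sec:facts}

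Let $X$ be a smooth projective variety of dimension $n\ge2$ with an ample divisor $H$. For a nef $\mathbb Q$-divisor $D$, we call a torsion free sheaf \emph{$D$-semistable} if it is semistable for the slope
\[
G\longmapsto \frac{H^{n-2}\,D\,c_1(G)}{\rk G}.
\]
Thus $H$-semistable means $\mu_H$-semistable. On a surface, $H$ plays no role in the definition. Semistability can be tested on saturated subsheaves. The slopes of the subsheaves of a fixed torsion free sheaf are bounded above, because that sheaf embeds in a direct sum of copies of some $\cO_X(mH)$.

\smallskip\noindent
\textbf{(a) Hodge index theorem.} \emph{If $D$ is nef, $H^{n-1}D>0$, and $\xi$ is a divisor with $H^{n-2}D\xi=0$, then $H^{n-2}\xi^2\le0$.} This follows from the case of surfaces by cutting with general hypersurfaces. On a surface, a nef divisor $D$ has $HD>0$ exactly when it is numerically nontrivial.

\smallskip\noindent
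\textbf{(b) Double duals.} \emph{If $E$ is a $D$-semistable sheaf on a surface, then $E^{**}$ is a $D$-semistable vector bundle and $\Delta(E^{**})\le\Delta(E)$.} Indeed, $E^{**}/E$ has finite length $\ell$, and $\Delta(E)-\Delta(E^{**})=2\ell\rk E$.

\smallskip\noindent
\textbf{(c) Fibres.} \emph{Let $X\to B$ be a morphism onto a smooth curve whose general fibre $F$ is smooth and connected. A torsion free sheaf $E$ is $F$-semistable if and only if $E|_F$ is $\mu_{H|_F}$-semistable for general $F$.}

Indeed, $E|_F$ is torsion free for general $F$, and a subsheaf of $E$ restricts on a general fibre to a subsheaf with the same slope. Conversely, by the relative Harder--Narasimhan filtration \cite[Theorem 2.3.2]{HL}, a single subsheaf of $E$ restricts on all general fibres to a subsheaf of maximal slope.

\smallskip\noindent
\textbf{(d) Separable pullback.} \emph{Let $f\colon Y\to X$ be a generically finite, separable, surjective morphism of smooth projective varieties. Let $A$ be a nef divisor on $X$, and let $E$ be $\mu_A$-semistable. Assume that $f$ is finite (hence flat) or that $E$ is locally free. Then $f^*E$ is $\mu_{f^*A}$-semistable, and $(f^*A)^{n-2}\Delta(f^*E)=\deg f\cdot A^{n-2}\Delta(E)$.}

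The equality is the projection formula. For semistability we recall the usual argument (cf.\ \cite[Lemma 3.2.2]{HL}). Let $g\colon Z\to X$ be the normalization of $X$ in a Galois closure of $k(Y)/k(X)$. Slopes on $Y$ and $Z$ are computed by pushing $c_1$ forward to $X$ and intersecting with $A^{n-1}$. We may therefore discard a closed subset of $X$ of codimension at least two, and assume that $Z\to Y\to X$ are finite flat morphisms of smooth varieties. If $f^*E$ is not semistable, neither is $g^*E$. The maximal destabilizing subsheaf of $g^*E$ is unique, hence Galois invariant. By Galois descent it agrees at the generic point with $g^*G$, for some saturated $G\subset E$. Both subsheaves of $g^*E$ are saturated, so they are equal. Then $G$ destabilizes $E$, a contradiction.

\section{Counterexamples of least rank}

\begin{definition}
A torsion free sheaf $E$ on $(X,H)$ is \emph{bad} if $H^{n-2}\Delta(E)<0$ and $E$ is $D_0$-semistable for some nef divisor $D_0$ with $H^{n-1}D_0>0$.
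\end{definition}

\begin{lemma}\label{lem:minimal}
A bad sheaf of least rank on $(X,H)$ is $D$-semistable for every nef divisor $D$.
\end{lemma}

\begin{proof}
We omit the factor $H^{n-2}$ from intersection numbers. Let $E$ be bad of least rank $r$, with $D_0$ as in the definition. For a saturated subsheaf $G\subset E$ put
\[
\xi_G=r\,c_1(G)-\rk(G)\,c_1(E),
\]
so that $D_0\xi_G\le0$. Suppose that $D\xi_G>0$ for some $G$. As $G$ ranges over these subsheaves, the positive integers $D\xi_G$ are bounded. So the nonnegative rational numbers $-D_0\xi_G/D\xi_G$ have bounded denominators. They therefore attain a minimum $t$, say at $G=E'$.

Put $D_t=D_0+tD$. Then $D_t\xi_G\le0$ for all saturated $G\subset E$, with equality for $G=E'$. Hence $E$ is $D_t$-semistable. So are $E'$ and $E''=E/E'$, since they have the same slope as $E$. Their ranks $r'$ and $r''$ lie strictly between $0$ and $r$, because $\xi_{E'}\ne0$. By minimality they are not bad, so $\Delta(E')\ge0$ and $\Delta(E'')\ge0$. Also $\xi_{E'}^2\le0$ by (a). Additivity of the Chern character now gives
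\[
\frac{\Delta(E)}{r}=\frac{\Delta(E')}{r'}+\frac{\Delta(E'')}{r''}-\frac{\xi_{E'}^2}{r\,r'r''}\ge0,
\]
a contradiction.
\end{proof}

\section{Blow-ups of a product of two curves}\label{sec:surfaces}

Fix integers $g_1,g_2\ge0$. A \emph{model} is a surface $T$ with a sequence of point blow-ups $\sigma\colon T\to C_1\times C_2$, possibly empty, where $C_i$ is any smooth projective curve of genus $g_i$. Let $F_i$ be a general fibre of $T\to C_i$. The projections identify $F_1$ with $C_2$, and $F_2$ with $C_1$.

\begin{lemma}\label{lem:RR}
If a vector bundle $E$ of rank $r$ on a model $T$ is both $F_1$-semistable and $F_2$-semistable, then $\Delta(E)\ge-r^2g_1g_2$.
\end{lemma}

\begin{proof}
Let $L=\sigma^*(L_1\boxtimes L_2)$, where $L_i$ is a line bundle on $C_i$, $\deg L_1=2g_1-1$ and $\deg L_2=-1$. Since $K_TF_2=2g_1-2$ by adjunction, we have
\[
LF_1=-1,\qquad (K_T-L)F_2=-1,\qquad \chi(L)=\chi(L_1)\chi(L_2)=-g_1g_2 .
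\]
A semistable sheaf has no nonzero map to a semistable sheaf of smaller slope. So $F_1$-semistability gives $\Hom(E,E\otimes L)=0$, and $F_2$-semistability gives $\Hom(E,E\otimes\omega_T\otimes L^{-1})=0$. By Serre duality, $E^*\otimes E\otimes L$ has $h^0=h^2=0$. As $\ch(E^*\otimes E)=r^2-\Delta(E)$, Riemann--Roch gives
\[
0\ge\chi(E^*\otimes E\otimes L)=r^2\chi(L)-\Delta(E)=-r^2g_1g_2-\Delta(E).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:key}
No model carries a bad sheaf.
\end{proposition}

\begin{proof}
\emph{Characteristic $p>0$.} Suppose otherwise, and let $r$ be the least rank of a bad sheaf on any model. By (b), some model carries a bad vector bundle of rank $r$. By Lemmas \ref{lem:minimal} and \ref{lem:RR}, all such bundles, on all models, satisfy $\Delta\ge-r^2g_1g_2$. So we can choose one, $E$ on $T\to C_1\times C_2$, for which the integer $\Delta(E)$ is smallest. By Lemma \ref{lem:minimal} and (c), the restriction of $E$ to a general fibre $F_1$ is semistable.

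Let $C_1'\to C_1$ be the $k$-linear Frobenius morphism, with $k(C_1')=k(C_1)^{1/p}$. It has degree $p$, and $C_1'$ again has genus $g_1$ \cite[IV.2]{Ha}. Resolve the rational map
\[
C_1'\times C_2\longrightarrow C_1\times C_2\dashrightarrow T
\]
by point blow-ups. This gives a model $T'\to C_1'\times C_2$ and a morphism $\varphi\colon T'\to T$ of degree $p$. Since $\varphi$ commutes with the projections to $C_2$, it maps a general fibre $F_1'$ of $T'\to C_1'$ \emph{isomorphically} onto a general fibre $F_1$ of $T\to C_1$. Hence $\varphi^*E$ is $F_1'$-semistable, by (c). Moreover,
\[
\Delta(\varphi^*E)=p\,\Delta(E)<\Delta(E)<0 .
\]
So $\varphi^*E$ is a bad vector bundle of rank $r$ on a model, with smaller discriminant than $E$. This contradicts the choice of $E$.

\smallskip
\emph{Characteristic $0$.} We reduce modulo $p$. Suppose that a model $T$ carries a bad sheaf. By (b), Lemma \ref{lem:minimal} and (c), it carries a vector bundle $E$ with $\Delta(E)<0$ whose restriction to some smooth fibre $F_1$ is semistable. Spread out the curves $C_i$, the blow-ups, the bundle $E$ and this fibre over a finitely generated subring $R\subset k$. Genera and Chern numbers are constant in this family, and semistability of bundles on curves is an open condition (\cite{Ma}, \cite[Proposition 2.3.1]{HL}).

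Over the algebraic closure of a suitable finite residue field of $R$, we thus obtain a model and a bundle with $\Delta<0$ that is semistable on one smooth fibre of the first projection. By openness again, it is semistable on the general fibre. It is therefore bad by (c), contrary to the first case.
\end{proof}

\section{Proofs of Sun's theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
By hypothesis there is a dominant separable rational map $C_1\times C_2\dashrightarrow S$. Resolving it gives a model $T$ and a generically finite separable morphism $f\colon T\to S$. The divisor $f^*H$ is nef and numerically nontrivial. By (b) and (d), the bundle $f^*(E^{**})$ is $f^*H$-semistable. It is not bad, by Proposition \ref{prop:key}. Hence
\[
0\le\Delta(f^*(E^{**}))=\deg f\cdot\Delta(E^{**})\le\deg f\cdot\Delta(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
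By (d) we may assume that $X=C_1\times\dots\times C_n$ and $H=\sum_ip_i^*A_i$. Then $H$ is numerically equivalent to $\sum_i a_iF_i$, where $a_i=\deg A_i>0$ and $F_i$ is a general fibre of $p_i$. We use induction on $n$. The case $n=2$ is contained in Theorem \ref{thm:surface}.

Let $n\ge3$. If the theorem fails, then $(X,H)$ carries a bad sheaf; let $E$ be one of least rank. By Lemma \ref{lem:minimal} and (c), each $E|_{F_i}$ is $\mu_{H|_{F_i}}$-semistable. Now $F_i$ is a product of $n-1$ curves, and $H|_{F_i}$ is a product type ample divisor. By induction,
\[
H^{n-2}\Delta(E)=\sum_i a_i\,(H|_{F_i})^{n-3}\Delta(E|_{F_i})\ge0 .
\]
This contradicts the badness of $E$.
\end{proof}

\section{Complement: arbitrary polarizations}

Here, and only here, we use the following theorem of Langer \cite[Theorem 3.2]{La04}. \emph{Let $X$ be a smooth projective variety of dimension $n\ge2$ in characteristic $p$, with absolute Frobenius $\mathrm{Fr}$ and an ample divisor $H$. If $E$ is torsion free and $(\mathrm{Fr}^e)^*E$ is $\mu_H$-semistable for all $e\ge0$, then $H^{n-2}\Delta(E)\ge0$.}

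\begin{proof}[Proof of Theorem \ref{thm:all}]
In characteristic zero this is the classical inequality \cite[Theorem 7.3.1]{HL}, so let $k$ have characteristic $p>0$. By (d), it suffices to show that no pair $(X,H)$, with $X$ a product of $n$ curves and $H$ ample, carries a bad sheaf. Suppose otherwise. Choose a bad sheaf $E$ on $(X,H)$ whose rank is least among the bad sheaves on all such pairs.

Let $\varphi\colon X'\to X$ be the $k$-linear Frobenius on the $i$-th factor and the identity on the other factors. It is finite and flat, and it maps each fibre of the $i$-th projection isomorphically onto a fibre of $p_i$. By Lemma \ref{lem:minimal}, $E$ is $F_i$-semistable. By (c), $\varphi^*E$ is then $F_i'$-semistable on $(X',\varphi^*H)$, where $F_i'$ is a fibre of the $i$-th projection of $X'$. Also
\[
(\varphi^*H)^{n-2}\Delta(\varphi^*E)=p\,H^{n-2}\Delta(E)<0 .
\]
Thus $\varphi^*E$ is again a bad sheaf of least rank, and the step can be repeated.

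Perform it $e$ times on every factor. Up to twisting the $k$-structure of the source, the composite morphism is $\mathrm{Fr}^e$, which pulls $H$ back to $p^eH$. By Lemma \ref{lem:minimal}, $(\mathrm{Fr}^e)^*E$ is therefore $\mu_H$-semistable for every $e\ge0$. Langer's theorem gives $H^{n-2}\Delta(E)\ge0$, a contradiction.
\end{proof}

\end{document}
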